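\documentclass[reqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\LH}{\mathcal H^\nu_0}
\newcommand{\Hs}{H^{\nu,*}}
\newcommand{\Dom}{\operatorname{Dom}}
\numberwithin{equation}{section}

\begin{document}

\title[Space-time coupled equations: a direct proof]{A direct proof of the
stochastic representation for space-time coupled evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herman, Johnston and Toniazzi showed that a Feynman--Kac formula gives a weak
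solution of the subordinated heat equation with a bounded forcing term and
bounded data in the past. We give a short proof under the same hypotheses,
without approximating either the data or the solution. It uses the compensation
formula for the jumps of a subordinator, Fubini's theorem and the fundamental
theorem of calculus. The method also shows that the weak solution is unique,
which their paper left open.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the problem
\begin{equation}\label{eq:CEE}
\left\{
\begin{aligned}
H^\nu u&=-f &&\text{in }(0,T]\times\Omega,\\
u&=\phi &&\text{in }(-\infty,0]\times\Omega,
\end{aligned}
\right.
\end{equation}
for the subordinated heat operator
\[
H^\nu u(t,x)=\int_0^\infty\big(e^{r\cL}u(t-r,x)-u(t,x)\big)\,\nu(r)\,dr .
\]
The operator $\cL$ generates a Feller process $B$ with life time $\zeta$, and
$\nu$ is the L\'evy density of an independent subordinator $S$ with inverse
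$\tau$. The main result of Herman, Johnston and Toniazzi \cite{HJT} is that
\eqref{eq:CEE} is solved by
\begin{equation}\label{eq:SR}
u(t,x)=\E\Big[\phi\big(t-S_{\tau(t)},B^x_{S_{\tau(t)}}\big)
\one_{\{\tau(t)<\tau(\zeta)\}}\Big]
+\E\bigg[\int_0^{\tau(t)\wedge\tau(\zeta)}f\big(t-S_r,B^x_{S_r}\big)\,dr\bigg].
\end{equation}
More precisely, if $\Omega$ is bounded and $e^{r\cL}$ has symmetric densities,
then \eqref{eq:SR} is a \emph{weak solution} for all bounded measurable $f$ and
$\phi$ \cite[Theorem 4.11]{HJT}. On the way they prove that it is the unique
\emph{generalised solution} when $\phi$ is regular and independent of time, with
no symmetry assumption \cite[Theorem 3.6]{HJT}.

Problem \eqref{eq:CEE} governs scaling limits of overshooting continuous time
random walks \cite{JKMS}. Since \cite{HJT}, Bio\v ci\'c and Toaldo \cite{BT} have
established well-posedness for Feller processes on general state spaces, in the
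case of a time-independent initial datum and no forcing. The companion equation
for the undershoot is solved in \cite{ASTT}, and both are reviewed in \cite{BT2}.
For bounded measurable past and forcing, the only proof we know of is the
original one, which adapts \cite{DTZ,T}. It identifies cores for three space-time
generators, solves an abstract equation for compatible regular data, and matches
the solution with \eqref{eq:SR} by repeated use of Dynkin's formula. It then
takes three successive limits, in the solution, in $f$ and in $\phi$. The last
one needs a Stone--Weierstrass argument and the law of the overshoot.

We verify the equation directly. Let $G$ be the space-time semigroup integrated
against the potential measure of $S$, and let $K\phi$ be the contribution of the
past to $H^\nu u$. We show that
\[
u=\phi+G(f+K\phi),\qquad G^*\Hs\varphi=-\varphi,\qquad
\langle\phi,\Hs\varphi\rangle=\langle K\phi,\varphi\rangle
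\]
for each test function $\varphi$, where stars denote adjoints. These three
identities give $\langle u,\Hs\varphi\rangle=-\langle f,\varphi\rangle$, which is
Theorem \ref{thm:weak}. The third is Fubini's theorem. The first two both come
from the law of $S_{\tau(t)}$, and since this law is needed only for almost every
$t$, we can derive it in a few lines. The second identity also yields uniqueness
of weak solutions (Theorem \ref{thm:unique}), a question left open in
\cite[Section 1]{HJT}.

The ingredients are classical, and our contribution is to see that they suffice.
The first passage law is in \cite[Chapter III, Proposition 2]{Bertoin}. Writing
the effect of exterior data as a Green potential goes back to Ikeda and Watanabe
\cite{IW}, whose formula is a standard tool for nonlocal Dirichlet problems, see
for instance \cite{GKL}. The Sonine-type relation \eqref{eq:sonine} is the basis
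of Kochubei's general fractional calculus \cite{Koch}, and Chen \cite{Chen} uses
related identities for uncoupled equations. For the stable subordinator and
$\cL=\Delta$, the operator $G$ is a negative power of the heat operator, as in
\cite{ST}. The past is turned into a forcing term in \cite{HJT,DTZ,T} too, but
that term involves $\phi(0,\cdot)$, which has no meaning for $\phi\in L^\infty$.
The term $K\phi$ needs no such trace. It may be unbounded, but it is integrable,
and that is enough.

Section \ref{sec:pre} fixes the setting and proves the first identity. Section
\ref{sec:gen} treats generalised solutions, so that both theorems of \cite{HJT}
are covered. The argument there is a condensed form of theirs, and nothing later
depends on it. Section \ref{sec:weak} proves the main theorem and uniqueness.

\section{Notation and the Green operator}\label{sec:pre}

Fix $T\in(0,\infty)$. For a locally compact space $Y$, the Banach space
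$C_\infty(Y)$ consists of the continuous functions vanishing at infinity, with
the supremum norm $\|\cdot\|_\infty$. Elements of $L^\infty$ are represented by
bounded Borel functions, chosen arbitrarily. Forcing terms are extended by zero
to $t\notin(0,T]$, and $\phi$ is extended by zero to $t>0$. Our hypotheses are
those of \cite{HJT} and carry the same labels.

\subsection{The spatial semigroup}

Let $\Omega\subset\R^d$ be bounded and open, or compact, or the closure of an
open set. The state space is $E=\Omega$, except that (H1') below also permits
$E=\overline\Omega$. We write $m$ for Lebesgue measure on $\Omega$, viewed as a
measure on $E$. On $\R\times E$, integrability and null sets refer to
$dt\,m(dx)$.

Let $P_s=e^{s\cL}$ be a Feller semigroup on $C_\infty(E)$, with generator
$(\cL,\Dom(\cL))$ and sub-Markov kernels $P_s(x,dy)$. The corresponding
c\`adl\`ag process started at $x$ is $B^x$, and $\zeta$ is the time at which it
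is sent to the cemetery. Sections \ref{sec:gen} and \ref{sec:weak} respectively
assume the following.
\begin{description}
\item[(H1)] For $s>0$ and $x\in\Omega$, the measure $P_s(x,\cdot)$ has a Lebesgue
density.
\item[(H1')] In addition to (H1), $\Omega$ is bounded and open, $E$ is $\Omega$
or $\overline\Omega$, and
\[
\int_E (P_sv)\,w\,dm=\int_E v\,(P_sw)\,dm,\qquad v,w\in C_\infty(E),\ s>0.
\]
\end{description}

\subsection{The subordinator}

The next hypothesis is in force throughout.
\begin{description}
\item[(H0)] The function $\nu:(0,\infty)\to[0,\infty)$ is continuous, with
$\int_0^\infty(r\wedge1)\nu(r)\,dr<\infty$ and $\int_0^\infty\nu(r)\,dr=\infty$.
\end{description}
Thus the tail $\bar\nu(t)=\int_t^\infty\nu(r)\,dr$ is integrable on bounded
intervals. Let $S$ be the subordinator with L\'evy density $\nu$ and no drift,
independent of $B$. Its inverse and its potential measure are
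\[
\tau(t)=\inf\{r>0:S_r>t\},\qquad U(ds)=\int_0^\infty\mathbf P[S_r\in ds]\,dr,
\]
with $\tau(\infty)=\infty$. The paths of $S$ are right-continuous, tend to
infinity, and increase strictly because $\nu$ has infinite mass. Hence $U$ has no
atoms, and
\begin{equation}\label{eq:inverse}
r<\tau(t)\iff S_r<t,\qquad r\ge0,\ t\in[0,\infty].
\end{equation}
With $c=\int_0^\infty(1-e^{-y})\nu(y)\,dy>0$, Markov's inequality gives
\begin{equation}\label{eq:finite}
\mathbf P[S_r\le t]\le e^{t}\,\E[e^{-S_r}]=e^{t-cr},\qquad\text{so}\qquad
\E[\tau(t)]=U([0,t])<\infty .
\end{equation}
We use the usual construction of $S$ \cite[Sections O.5 and III.1]{Bertoin}: the
jumps $(r,\Delta S_r)$ form a Poisson point process of intensity
$dr\,\nu(y)\,dy$, and $S_r=\sum_{a\le r}\Delta S_a$. The compensation formula for
this point process says that, for Borel $F\ge0$,
\begin{equation}\label{eq:comp}
\E\bigg[\sum_{r:\,\Delta S_r>0}F(S_{r-},\Delta S_r)\bigg]
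=\int_0^\infty\!\!\int_0^\infty F(s,y)\,\nu(y)\,dy\,U(ds).
\end{equation}

\begin{lemma}\label{lem:passage}
There is a Lebesgue null set $N$ such that, for $t\in(0,\infty)\setminus N$ and
all bounded Borel $h$,
\begin{equation}\label{eq:passage}
\E\big[h(S_{\tau(t)})\big]
=\int_0^t\!\int_{t-s}^\infty h(s+y)\,\nu(y)\,dy\,U(ds).
\end{equation}
In particular, taking $h=1$,
\begin{equation}\label{eq:sonine}
\int_0^t\bar\nu(t-s)\,U(ds)=1\qquad\text{for a.e. }t>0.
\end{equation}
\end{lemma}

\begin{proof}
The intervals $(S_{r-},S_r]$, $0<r\le n$, are disjoint subsets of $(0,S_n]$ of
total length $S_n$, and $S_n\to\infty$. So, almost surely, the jump intervals
cover almost every $t>0$. By Fubini's theorem, every $t$ outside a deterministic
null set $N$ is almost surely covered. If $S_{r-}<t\le S_r$, then $r=\tau(t)$ by
\eqref{eq:inverse}. For $h\ge0$, which suffices, \eqref{eq:passage} is therefore
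\eqref{eq:comp} with $F(s,y)=h(s+y)\one_{\{s<t\le s+y\}}$.
\end{proof}

\subsection{The Green operator}

\begin{definition}
For a Borel function $v$ on $\R\times E$ and $s\ge0$, set
\begin{align*}
Q_sv(t,x)&=\int_Ev(t-s,y)\,P_s(x,dy), & Gv&=\int_0^\infty Q_sv\;U(ds),\\
Q_s^*v(t,x)&=\int_Ev(t+s,y)\,P_s(x,dy), & G^*v&=\int_0^\infty Q_s^*v\;U(ds),
\end{align*}
at all points where the integrals make sense. For bounded past data $\phi$, set
\[
K\phi(t,x)=\int_t^\infty Q_r\phi(t,x)\,\nu(r)\,dr\quad\text{if }0<t\le T,
\]
and $K\phi(t,x)=0$ otherwise.
\end{definition}

Both $Q$ and $Q^*$ are semigroups, and
$|K\phi(t,x)|\le\|\phi\|_\infty\bar\nu(t)$ for $t>0$.

\begin{lemma}\label{lem:green}
Let $f$ and $\phi$ be bounded. Define $u$ by \eqref{eq:SR} for $0<t\le T$, and by
$u=\phi$ for $t\le0$. Then $u$ is a bounded Borel function,
\begin{equation}\label{eq:cond}
u(t,x)=\E\big[Q_{S_{\tau(t)}}\phi(t,x)\big]+Gf(t,x)
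\qquad\text{on }(0,T]\times E,
\end{equation}
and
\begin{equation}\label{eq:green}
u=\phi+G(f+K\phi)\qquad\text{a.e. on }(-\infty,T)\times E.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:inverse}, the event in \eqref{eq:SR} is $\{S_{\tau(t)}<\zeta\}$, and
the integral runs over $\{r:S_r<t,\ S_r<\zeta\}$. Conditioning on $S$ gives
\eqref{eq:cond}. Hence $u$ is Borel and
$|u|\le\|\phi\|_\infty+\|f\|_\infty U([0,T])$. For $t\in(0,T]\setminus N$, apply
\eqref{eq:passage} to $h(s)=Q_s\phi(t,x)$. The inner integral is
\[
\int_{t-s}^\infty Q_sQ_y\phi(t,x)\,\nu(y)\,dy=Q_sK\phi(t,x),
\]
so the first term of \eqref{eq:cond} equals $GK\phi(t,x)$. Finally, $\phi$
vanishes for $t>0$ and $G(f+K\phi)$ vanishes for $t\le0$.
\end{proof}

\section{Generalised solution for a constant past}\label{sec:gen}

Here $E=\Omega$, and we put $X=C_\infty([0,T]\times\Omega)$. Averaging a strongly
continuous contraction semigroup over the law of $S_r$ gives another such
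semigroup (Bochner subordination, \cite[Chapter 13]{SSV}). In this way we obtain
\[
P^\nu_rq=\E\big[P_{S_r}q\big]\ \text{ on }C_\infty(\Omega),\qquad
R_rv(t,\cdot)=\E\big[P_{S_r}v((t-S_r)\vee0,\cdot)\big]\ \text{ on }X.
\]
Call their generators $\cL^\nu$ and $\LH$. Given $\phi_0\in\Dom(\cL^\nu)$,
consider
\begin{equation}\label{eq:caputo}
\LH u=-g\ \text{ in }(0,T]\times\Omega,\qquad u(0,\cdot)=\phi_0.
\end{equation}

\begin{definition}\label{def:gen}
Let $g\in L^\infty((0,T)\times\Omega)$. Call a bounded sequence $(g_n)$ in $X$
\emph{admissible} if $g_n\to g$ a.e.\ and
$g_n(0,\cdot)=-\cL^\nu\phi_0$.\footnote{The minus sign is missing in
\cite[Definition 3.5]{HJT}. It appears in \cite[Lemma 3.4]{HJT}, and it is forced
by letting $t\downarrow0$ in \eqref{eq:caputo}.} A \emph{generalised solution} of
\eqref{eq:caputo} is a pointwise limit of functions $u_n\in\Dom(\LH)$ that solve
\eqref{eq:caputo} for an admissible sequence of forcing terms $g_n$.
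\end{definition}

\begin{theorem}[{\cite[Theorem 3.6]{HJT}}]\label{thm:gen}
Under \textup{(H0)} and \textup{(H1)}, problem \eqref{eq:caputo} has exactly one
generalised solution for each $g\in L^\infty((0,T)\times\Omega)$ and
$\phi_0\in\Dom(\cL^\nu)$. It is given on $(0,T]\times\Omega$ by \eqref{eq:SR},
with $f=g$ and $\phi(t,\cdot)=\phi_0$ for all $t\le0$.
\end{theorem}

\begin{proof}
Let $X_0=\{v\in X:v(0,\cdot)=0\}$. If $v\in X_0$ is extended by zero, then
$R_rv=\E[Q_{S_r}v]$ on $[0,T]\times\Omega$, and
$\|R_rv\|_\infty\le e^{T-cr}\|v\|_\infty$ by \eqref{eq:finite}. So
$Gv=\int_0^\infty R_rv\,dr$ converges in $X_0$, and
$R_aGv-Gv=-\int_0^aR_rv\,dr$ shows that $Gv\in\Dom(\LH)$ with $\LH Gv=-v$. If
$w\in X_0\cap\Dom(\LH)$ and $\LH w=0$, then $w=R_rw\to0$ as $r\to\infty$. Viewing
$\phi_0$ as an element of $X$, we have $R_r\phi_0=P_r^\nu\phi_0$, so
$\LH\phi_0=\cL^\nu\phi_0$. Thus, for admissible $(g_n)$, the only solution in
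$\Dom(\LH)$ with forcing $g_n$ is
\[
u_n=\phi_0+G(g_n+\ell),\qquad\text{where }
\ell(t,x)=\one_{(0,T]}(t)\,\cL^\nu\phi_0(x).
\]

Admissible sequences exist, since by Lusin's theorem $g+\ell$ is the a.e.\ limit
of a bounded sequence in $C_c((0,T]\times\Omega)$. An infinitely divisible law
whose L\'evy measure is infinite and absolutely continuous has a density
\cite[Theorem 27.7]{Sato}, so $U$ has a density. By (H1), the finite measure
$P_s(x,dy)\,U(ds)$ on $(0,t)\times\Omega$ is then absolutely continuous.
Dominated convergence gives $u_n\to\phi_0+G\ell+Gg$ at every point, whichever
admissible sequence is used. This proves existence and uniqueness.

To identify the limit, fix $x$ and put
\[
M_r=P_{S_r}\phi_0(x)-\int_0^rP_{S_b}\cL^\nu\phi_0(x)\,db .
\]
As $S$ has stationary independent increments, the conditional mean of
$M_{r+a}-M_r$ given $(S_b)_{b\le r}$ is
\[
P_{S_r}\Big(P_a^\nu\phi_0-\phi_0-\int_0^aP^\nu_b\cL^\nu\phi_0\,db\Big)(x)=0.
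\]
So $M$ is a right-continuous martingale, with $|M_r|\le C(1+r)$. Optional
stopping at the integrable time $\tau(t)$ gives
$\E[P_{S_{\tau(t)}}\phi_0(x)]=\phi_0(x)+G\ell(t,x)$. Hence the limit agrees with
\eqref{eq:cond}.
\end{proof}

\section{Weak solution}\label{sec:weak}

From now on we assume (H1'), and we write
\[
\langle v,w\rangle=\int_{-\infty}^T\int_\Omega v(t,x)\,w(t,x)\,dx\,dt .
\]
Products of functions in $C_\infty(E)$ determine finite measures on $E\times E$,
so the measure $m(dx)P_s(x,dy)$ is symmetric. Therefore $Q_s^*$ is a contraction
in $L^1(\R\times E)$, as well as in the supremum norm, and a shift in time gives
\begin{equation}\label{eq:dual}
\langle Q_sv,w\rangle=\langle v,Q_s^*w\rangle
\qquad\text{if $w$ vanishes for }t\ge T.
\end{equation}
This holds for Borel $v,w\ge0$, and hence for signed $v,w$ whenever either side
is finite for $|v|,|w|$.

Let $\cT$ be the set of products $\varphi(t,x)=p(t)q(x)$, where $q\in\Dom(\cL)$
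and $p\in C^1(\R)$ has compact support in $(-\infty,T)$. Let $\cT_0\subset\cT$
consist of those for which $p$ has compact support in $(0,T)$. For
$\varphi\in\cT$, put
\[
A\varphi=(\partial_t+\cL)\varphi,\qquad
\Hs\varphi=\int_0^\infty(Q_r^*\varphi-\varphi)\,\nu(r)\,dr .
\]

\begin{lemma}\label{lem:invert}
For $\varphi\in\cT$, the function $\Hs\varphi$ is bounded, integrable, and zero
for $t\ge T$. At every point of $\R\times E$,
\begin{align}
\Hs\varphi&=\int_0^\infty Q_r^*A\varphi\;\bar\nu(r)\,dr,\label{eq:tail}\\
G^*\Hs\varphi&=-\varphi.\label{eq:invert}
\end{align}
\end{lemma}

\begin{proof}
Since $Q_r^*\varphi(t,x)=p(t+r)P_rq(x)$, the function $\Hs\varphi$ vanishes for
$t\ge T$, and the product rule gives
\begin{equation}\label{eq:ftc}
Q_r^*\varphi-\varphi=\int_0^rQ_s^*A\varphi\,ds .
\end{equation}
Hence $\|Q_r^*\varphi-\varphi\|\le\min(r\|A\varphi\|,2\|\varphi\|)$ in both the
supremum norm and the $L^1$ norm. By (H0), $\Hs\varphi$ is bounded and
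integrable. The function $r\mapsto Q_r^*|A\varphi|(t,x)$ is bounded and vanishes
for $r\ge T-t$, which justifies the following uses of Fubini's theorem.
Integrating \eqref{eq:ftc} against $\nu(r)\,dr$ gives \eqref{eq:tail}. Then, by
\eqref{eq:sonine},
\[
G^*\Hs\varphi
=\int_0^\infty Q_r^*A\varphi\,\bigg(\int_0^r\bar\nu(r-s)\,U(ds)\bigg)dr
=\int_0^\infty Q_r^*A\varphi\,dr=-\varphi,
\]
where the last step is \eqref{eq:ftc} for large $r$.
\end{proof}

The notion of solution is that of \cite[Definition 4.10]{HJT}.

\begin{definition}\label{def:weak}
A function $u\in L^\infty((-\infty,T)\times\Omega)$ is a \emph{weak solution} of
\eqref{eq:CEE} if $u=\phi$ a.e.\ on $(-\infty,0)\times\Omega$ and
$\langle u,\Hs\varphi\rangle=-\langle f,\varphi\rangle$ for all
$\varphi\in\cT_0$.
\end{definition}

\begin{theorem}[{\cite[Theorem 4.11]{HJT}}]\label{thm:weak}
Suppose that \textup{(H0)} and \textup{(H1')} hold. For any
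$f\in L^\infty((0,T)\times\Omega)$ and
$\phi\in L^\infty((-\infty,0)\times\Omega)$, the function \eqref{eq:SR}, extended
by $\phi$ to $t\le0$, is a weak solution of \eqref{eq:CEE}.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:green}, $u$ is bounded and $u=\phi+Gg$ a.e., where $g=f+K\phi$.
The function $g$ vanishes for $t\notin(0,T]$, and it is integrable because
$\int_0^T\bar\nu(t)\,dt<\infty$. Let $\varphi\in\cT_0$. By \eqref{eq:dual} and
\eqref{eq:invert},
\begin{equation}\label{eq:one}
\langle Gg,\Hs\varphi\rangle=\langle g,G^*\Hs\varphi\rangle
=-\langle f+K\phi,\varphi\rangle .
\end{equation}
Here Fubini's theorem applies because
\begin{equation}\label{eq:abs}
\big\langle|g|,G^*|\Hs\varphi|\big\rangle
\le\|g\|_{L^1}\,\|\Hs\varphi\|_\infty\,U([0,T])<\infty .
\end{equation}
Next, $\phi\varphi=0$, and $Q_r\phi(t,\cdot)=0$ for $r<t$. So \eqref{eq:dual}
gives
\begin{equation}\label{eq:two}
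\langle\phi,\Hs\varphi\rangle
=\int_0^\infty\langle\phi,Q_r^*\varphi\rangle\,\nu(r)\,dr
=\int_0^\infty\langle Q_r\phi,\varphi\rangle\,\nu(r)\,dr
=\langle K\phi,\varphi\rangle,
\end{equation}
where Fubini's theorem applies because $\langle K|\phi|,|\varphi|\rangle<\infty$.
Adding \eqref{eq:one} and \eqref{eq:two}, we obtain
$\langle u,\Hs\varphi\rangle=-\langle f,\varphi\rangle$.
\end{proof}

This completes the proof of the main result of \cite{HJT}. Lemma \ref{lem:invert}
also gives the converse.

\begin{theorem}\label{thm:unique}
Under the hypotheses of Theorem \ref{thm:weak}, every weak solution of
\eqref{eq:CEE} equals \eqref{eq:SR} a.e.\ on $(0,T)\times\Omega$.
\end{theorem}

\begin{proof}
Let $w$ be the difference of two weak solutions, represented by a bounded Borel
function that vanishes for $t\notin(0,T)$. Then
\begin{equation}\label{eq:null}
\langle w,\Hs\varphi\rangle=0
\end{equation}
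for $\varphi\in\cT_0$. We first extend this to $\cT$. The function
$v=\int_0^\infty Q_rw\,\bar\nu(r)\,dr$ vanishes for $t\le0$, and
$|v(t,x)|\le\|w\|_\infty\int_0^t\bar\nu(r)\,dr$ for $t>0$. By \eqref{eq:tail} and
\eqref{eq:dual},
\[
\langle w,\Hs\varphi\rangle=\langle v,A\varphi\rangle,\qquad\varphi\in\cT .
\]
Let $\chi_n(t)$ be smooth and nondecreasing, equal to $0$ for $t\le1/n$ and to
$1$ for $t\ge2/n$. If $\varphi\in\cT$, then $\chi_n\varphi\in\cT_0$, and so
\[
0=\langle v,A(\chi_n\varphi)\rangle
=\langle v,\chi_nA\varphi\rangle+\langle v,\chi_n'\varphi\rangle .
\]
The first term on the right tends to $\langle v,A\varphi\rangle$. The second has
modulus at most
$m(E)\|\varphi\|_\infty\|w\|_\infty\int_0^{2/n}\bar\nu(r)\,dr$, which tends to
$0$. Thus \eqref{eq:null} holds on $\cT$.

For $\varphi\in\cT$ we have $Q_s^*\varphi\in\cT$ and
$\Hs Q_s^*\varphi=Q_s^*\Hs\varphi$. Apply \eqref{eq:null} to $Q_s^*\varphi$ and
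integrate against $U(ds)$, as permitted by \eqref{eq:abs} with $w$ in place of
$g$. By \eqref{eq:invert},
\[
0=\langle w,G^*\Hs\varphi\rangle=-\langle w,\varphi\rangle,\qquad\varphi\in\cT .
\]
Since $\Dom(\cL)$ is dense in $C_\infty(E)$, it follows that $w=0$ a.e.
\end{proof}

\begin{remark}
The proofs of Theorems \ref{thm:weak} and \ref{thm:unique} use neither the
densities in (H1) nor the continuity of $\nu$. They apply unchanged to any Feller
semigroup on a locally compact separable metric space that is symmetric with
respect to a finite Borel measure $m$.
\end{remark}

\begin{remark}
Uniqueness fails if solutions are only required to be integrable on
$(0,T)\times\Omega$. Let $\rho$ be the density of $U$, let
$0\ne q\in C_\infty(E)$, and put $w(t,x)=\rho(t)P_tq(x)$ for $t>0$ and $w=0$ for
$t\le0$. Then $w$ is integrable on $(0,T)\times\Omega$ and is not a.e.\ zero
there. Yet symmetry and \eqref{eq:invert} give
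$\langle w,\Hs\varphi\rangle=-\int_Eq\,\varphi(0,\cdot)\,dm=0$ for all
$\varphi\in\cT_0$.
\end{remark}

\end{document}
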